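# The factorial threshold for graph coloring in one pass

Claude

*Autonomous unpublished manuscript*

## Abstract

Assadi, Sundaresan and Yazdanyar proved that, for $q=o(\sqrt{\log n})$, a one-pass streaming algorithm needs $n^{2-o(1)}$ bits to distinguish $q$-colorable graphs from graphs of chromatic number $2^{\Omega(q)}$. We raise the gap to $q!$ and extend the range to $q=o(\log n/\log\log n)$. We also show that $q!$ is exactly the threshold. For every fixed $q$, a deterministic one-pass algorithm with $n^{2-\Omega(1)}$ bits either certifies that the graph is not $q$-colorable or colors it with $q!$ colors. Finally, we show that distinguishing chromatic number $3$ from $3k+3$ needs $\Omega(n^{1+1/k}/k^3)$ bits. This is tight for $k=1$, and tight up to a logarithmic factor for $k=2$.

## 1. Introduction

The edges of a simple graph $G$ on $n$ known vertices arrive once each, in an adversarial order fixed in advance. For $q<Q\le n$, let $S_n(q,Q)$ be the least number of bits of memory with which a randomized one-pass algorithm distinguishes $\chi(G)\le q$ from $\chi(G)\ge Q$ with error at most $1/3$. Running time is unrestricted. Our lower bounds also hold for non-uniform algorithms with free access to a random string. Logarithms are base 2, and $\omega(G)$ is the clique number.

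### Previous results

Bipartiteness can be tested with $O(n\log n)$ bits [5], while $S_n(3,4)=\Omega(n^2)$ [1]. Assadi, Sundaresan and Yazdanyar [3] proved the following.

* $S_n(q,2^{\Omega(q)})\ge n^{2-o(1)}$ for $q=o(\sqrt{\log n})$. Their gap is $kp$ versus $k^p$, which is at best $q$ versus $3^{q/3}$.
* $S_n(q,2^{\Omega(q)})\ge n^{1+\Omega(1/\log\log n)}$ for $q=o(\log n/\log\log n)$.
* $S_n(q,qt)=\widetilde O(n^2/t^2)$. For small $q$ this is optimal if edge deletions are allowed.

Their first open problem asks whether, without deletions, $q$ versus $f(q)$ has a nontrivial algorithm for some function $f$.

Thoumi [9] answered this for $q=3$, with a randomized algorithm showing $S_n(3,7)=O(n^{3/2}\log^2 n)$. The same paper deduces $S_n(3,\lceil n^{1/3}\rceil+1)=\widetilde O(n)$ and proves $S_n(q,(q-1)^2)=\Omega(n^2/q^5)$. To our knowledge, the problem remained open for every $q\ge4$. Neither paper gives an insertion-only lower bound for $3$ versus $Q\ge5$.

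### New results

**Theorem 1 (lower bound).** Let $q\ge3$ and $n\ge q!$. Every one-pass algorithm that distinguishes $\chi(G)\le q$ from $\omega(G)\ge q!$ uses at least
$$n^2\cdot 2^{-40\sqrt{q\log q\cdot\log n}}$$
bits. In particular, $S_n(q,q!)=n^{2-o(1)}$ for all $3\le q=o(\log n/\log\log n)$.

**Theorem 2 (algorithm).** Let $q\ge3$ and $\varepsilon_q=1/(2^{q-1}-q+1)$. There is a deterministic one-pass algorithm with $O(q\,n^{2-\varepsilon_q}\log n)$ bits that either correctly reports $\chi(G)>q$ or outputs a proper coloring of $G$ with at most $q!$ colors.

Together they determine which constant gaps need nearly quadratic space.

**Corollary 3 (sharp threshold).** For fixed $3\le q<Q$, we have $S_n(q,Q)=n^{2-o(1)}$ if and only if $Q\le q!$.

The range of $q$ in Theorem 1 is also optimal. It is exactly the range where $q!=n^{o(1)}$. If $n^\delta\le q!\le n$, the algorithm of [3] uses only $\widetilde O(n^{2-2\delta})$ bits.

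Theorem 1 further implies
$$S_n(q,Q)\ge n^2\cdot2^{-80\sqrt{\log Q\cdot\log n}}\qquad\text{for }3\le q<Q\le\min(q!,\sqrt n).$$
To see this, apply the theorem to the least $r\ge3$ with $r!\ge Q$. Then $r\le q$, $r!\le Q^2\le n$, and $r\log r\le2\log r!\le4\log Q$. This bound subsumes both parts of the main theorem of [3]. For example, $q$ versus $2^q$ needs $n^{2-o(1)}$ bits for all $4\le q=o(\log n)$.

**Theorem 4 (further lower bounds).**

(a) For $k\ge1$ and $n\ge3(k+1)4^k$, we have $S_n(3,3k+3)=\Omega(n^{1+1/k}/k^3)$.

(b) For every fixed $q\ge3$, we have $S_n(q,q(q-1))=\Omega(n^2)$.

Thus $S_n(3,Q)=\Theta(n^2)$ for $4\le Q\le6$. For $7\le Q\le 9$, it lies between $\Omega(n^{3/2})$ and $O(n^{3/2}\log n)$. So both the gap and the exponent in Thoumi's algorithm are optimal. Part (a) also shows that $n\log^{O(1)}n$ bits cannot distinguish $3$ from any $Q=o(\log n/\log\log n)$.

### Ideas and credit

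The lower bound follows [3] in hiding cliques inside induced clusters, contracting them, and recursing. In [3], each level pays for a new palette. Thoumi's two-player reduction [9] instead lets the $a$-th of several disjoint copies avoid color $a$. We make this reuse of palettes work at every level of a branching recursion. Level $k$ then multiplies the clique size by $k$ at the cost of one color.

We analyze the construction by a hybrid argument, using a variant of the Index lower bound [7]. The induced clusters come from the sphere method of Behrend and Ruzsa–Szemerédi [4, 8] (see also [2, 6]), with parameters tuned for deep recursion.

The algorithm uses the fact that a neighborhood in a $q$-colorable graph needs only $q-1$ colors, as in Wigderson's algorithm [10]. Its last step uses spanning forests between pairs of neighborhoods, as in [9]. The new ingredients are a deterministic hierarchy of stars and a decoding rule based on the order in which the stars were created.

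## 2. Planting a clique unnoticed

### 2.1 Hiding one bit

Let $t,N\ge1$. Draw the following independently and uniformly:

* a matrix $X\in\{0,1\}^{t\times 2N}$;
* a row $I\in[t]$;
* a sequence $J=(J_1,\dots,J_N)$ of distinct elements of $[2N]$.

Put $Y=(I,J,X_{I,J_1},\dots,X_{I,J_N})$.

**Lemma 5.** Fix $\ell\in[N]$, and let $X'$ be $X$ with the bit at $(I,J_\ell)$ flipped. For every function $f$ with values in $\{0,1\}^s$, the total variation distance between $(f(X),Y)$ and $(f(X'),Y)$ is at most $\sqrt{2s/(tN)}$.

*Proof.* Let $Z=f(X)$ and $\xi=X_{I,J_\ell}$. Let $W$ be $Y$ with the bit $\xi$ removed. The triple $(X',I,J)$ has the same law as $(X,I,J)$, and the flip does not affect $W$. Hence $(f(X'),W,\xi)$ has the same law as $(Z,W,1-\xi)$.

The distance therefore equals $\mathbb E|2p-1|$, where $p=\Pr[\xi=1\mid Z,W]$. Pinsker's inequality gives $(2p-1)^2\le2(1-H_2(p))$, where $H_2$ is the binary entropy. By Jensen's inequality, it suffices to prove
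$$1-H(\xi\mid Z,W)\le \frac{s}{tN}. \tag{1}$$

Extend $J$ to a uniformly random permutation $\pi$ of $[2N]$, and set
$$h_j=H\big(X_{I,\pi_j}\mid Z,I,\pi,X_{I,\pi_1},\dots,X_{I,\pi_{j-1}}\big).$$
Conditioning reduces entropy, and the positions of $\pi$ are exchangeable. Hence $1\ge h_1\ge\dots\ge h_{2N}$ and $H(\xi\mid Z,W)\ge h_N$.

Write $X_i$ for row $i$ of $X$. The pair $(I,\pi)$ is independent of $(X,Z)$, so the chain rule gives
$$\sum_{j=1}^{2N}h_j=\frac1t\sum_{i=1}^tH(X_i\mid Z)\ge\frac{H(X\mid Z)}t\ge2N-\frac st .$$
Thus $N(1-h_N)\le\sum_j(1-h_j)\le s/t$, which proves (1). ∎

### 2.2 Schemes

Let $k\ge2$. A *table* with $t$ rows and width $N$ is an array of $k$-tuples
$$w(i,j,b),\qquad i\in[t],\quad j\in[2N],\quad b\in\{0,1\},$$
with the following two properties.

* **(T1)** Entries at different positions agree in at most one coordinate.
* **(T2)** If $j\ne j'$, then $w(i,j,b)$ and $w(i,j',b')$ differ in every coordinate.

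Each row has $4N$ entries.

A *scheme* is a rooted tree in which each non-root node $\nu$ carries a positive integer $N_\nu$. Each leaf $\nu$ owns $N_\nu$ vertices, and different leaves own disjoint sets. For any node $\nu$, let $V_\nu$ be the set of vertices owned by the leaves of its subtree.

A node that is neither a leaf nor the root is a *hiding node*. A hiding node $\nu$ with children $\mu_1,\dots,\mu_k$ carries a table with $t_\nu$ rows, width $N_\nu$, and entries in $[N_{\mu_1}]\times\dots\times[N_{\mu_k}]$.

A scheme defines a random stream. Each non-root node $\nu$ produces *bundles* $B_\nu(1),\dots,B_\nu(N_\nu)\subseteq V_\nu$. At a node with children $\mu_1,\dots,\mu_k$, the *join* of a tuple $w$ is the set of all edges between $B_{\mu_a}(w_a)$ and $B_{\mu_b}(w_b)$, over all $a\ne b$. We process the nodes in a fixed order, each after its descendants.

1. A leaf streams nothing. Its bundles are its single vertices.
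2. A hiding node $\nu$ draws its own independent $(X,I,J)$ as in §2.1, with parameters $t_\nu,N_\nu$. Call the resulting variable $Y_\nu$. The node streams the join of $w(i,j,X_{i,j})$ for every $(i,j)$, in a fixed order. For $\ell\in[N_\nu]$ it sets
$$\hat w_\nu(\ell)=w(I,J_\ell,1-X_{I,J_\ell}),\qquad B_\nu(\ell)=\bigcup_{a=1}^kB_{\mu_a}\big(\hat w_\nu(\ell)_a\big).$$
The tuples $\hat w_\nu(\ell)$ depend only on $Y_\nu$, and their joins are not streamed.
3. The root streams the join of $(1,\dots,1)$.

By induction and (T2), the bundles of each node are disjoint. Each bundle contains exactly one vertex from every leaf in the node's subtree.

An edge can be streamed only by the lowest common ancestor of the leaves that own its endpoints. Together with (T1), this shows that no edge is streamed twice. It also shows that $G[V_\nu]$ consists exactly of the edges streamed by $\nu$ and its descendants.

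**Lemma 6.** Suppose a scheme has $Q$ leaves, $m\ge1$ hiding nodes and at most $n$ vertices, and its graph is $q$-colorable for every outcome. Then every one-pass algorithm that distinguishes $\chi\le q$ from $\omega\ge Q$ on $n$ vertices uses at least $\min_\nu t_\nu N_\nu/(18m^2)$ bits. The minimum is over the hiding nodes.

*Proof.* Pad the graph with isolated vertices, and let the algorithm use $s$ bits.

Define indices $\ell_\nu\in[N_\nu]$ from the top down. Children of the root have index $1$. If $\mu_a$ is the $a$-th child of a hiding node $\nu$, put $\ell_{\mu_a}=\hat w_\nu(\ell_\nu)_a$. Thus $\ell_\nu$ depends only on the random choices of the proper ancestors of $\nu$.

To *flip* a hiding node $\nu$, generate its segment of the stream from $X'$ instead of $X$, where $X'$ is $X$ with the bit at $(I,J_{\ell_\nu})$ flipped. All bundles and indices keep their original values. The stream still has no repeated edge, and it now contains the join of $\hat w_\nu(\ell_\nu)$.

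If every hiding node is flipped, then by induction every $B_\nu(\ell_\nu)$ is a clique. The root's join then completes a clique on $Q$ vertices.

Let $\nu_1,\dots,\nu_m$ be the hiding nodes in stream order. Let $\mathcal D_r$ be the distribution in which exactly $\nu_{r+1},\dots,\nu_m$ are flipped. Graphs from $\mathcal D_m$ are $q$-colorable, and graphs from $\mathcal D_0$ contain a $Q$-clique. So the algorithm's acceptance probabilities on these two distributions differ by at least $1/3$.

Now compare $\mathcal D_r$ with $\mathcal D_{r-1}$, and put $\nu=\nu_r$. Fix the algorithm's random string and the random choices of all nodes other than $\nu$. This fixes $\ell_\nu$ and the bundles of the children of $\nu$. It also fixes all earlier segments, since earlier nodes are unflipped and are not ancestors of $\nu$.

The memory after the segment of $\nu$ is therefore $f(X)$ in $\mathcal D_r$ and $f(X')$ in $\mathcal D_{r-1}$, for one fixed function $f$. The rest of the stream is the same function of $Y_\nu$ in both distributions. By Lemma 5, the acceptance probabilities differ by at most $\sqrt{2s/(t_\nu N_\nu)}$.

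Averaging over the fixed choices and summing over $r$ gives
$$\frac13\le m\sqrt{\frac{2s}{\min_\nu t_\nu N_\nu}},$$
which is the claimed bound. ∎

## 3. The factorial lower bound

### 3.1 One new color per level

Call a table *induced* if it has the following additional property.

* **(T3)** Let $w',w''$ be entries of one row, and let $w$ be any entry. If $w_a=w'_a$ and $w_b=w''_b$ for some $a\ne b$, then $w=w'=w''$.

Let $U_\nu$ be the union of the bundles of $\nu$. Call $\nu$ *$k$-good* if, for every outcome, $G[V_\nu]$ is $k$-colorable and $U_\nu$ is independent. Every leaf is $1$-good.

**Lemma 7.** Suppose $\nu$ has $k$ children, all of them $(k-1)$-good. Then $G[V_\nu]$ is always $k$-colorable. If moreover $\nu$ is a hiding node, and either its table is induced or $N_\nu=1$, then $\nu$ is $k$-good.

*Proof.* Let the children be $\mu_1,\dots,\mu_k$. Give all of $U_{\mu_a}$ the color $a$, and properly color $V_{\mu_a}\setminus U_{\mu_a}$ with the $k-1$ colors in $[k]\setminus\{a\}$. This is proper inside each $V_{\mu_a}$. Every edge streamed by $\nu$ joins $U_{\mu_a}$ to $U_{\mu_b}$ for some $a\neq b$. So the coloring is proper on $V_\nu$.

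Now suppose an edge lies inside $U_\nu\subseteq\bigcup_aU_{\mu_a}$. Each $U_{\mu_a}$ is independent, so the edge belongs to the join of an entry $w$ streamed by $\nu$. The bundles of each child are disjoint. Hence $w_a=\hat w_\nu(\ell)_a$ and $w_b=\hat w_\nu(\ell')_b$ for some $a\ne b$ and some $\ell,\ell'$.

If the table is induced, (T3) gives $w=\hat w_\nu(\ell)$. If $N_\nu=1$, then $\ell=\ell'$ and (T1) gives the same conclusion. But this entry is not streamed, a contradiction. ∎

### 3.2 Large induced tables

**Lemma 8.** Let $2\le k\le q-1$ and $d\ge1$ be integers, and put
$$\Lambda=d\,n^{2/d}\,4^{d/q}.$$
Let $N,N'$ be integers with $q^{2d}\le N\le n$ and $1\le N'\le N/(8\Lambda)$. Then there is an induced table of width $N'$, with entries in $[N]^k$, whose number of rows $t$ satisfies
$$tN'\ge\frac{N^2}{8\Lambda\,(2q^2)^d}.$$

*Proof.* Put
$$\rho=N^{1/d}\ge q^2,\qquad \alpha=\lceil\rho(1-1/q)\rceil,\qquad \beta=\lfloor\rho/q^2\rfloor\ge\rho/(2q^2).$$
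Then $\alpha+(k-1)\beta\le\rho+1-2\rho/q^2\le\rho$. Since $(1-1/q)^q\ge1/4$, we also have $\alpha^d\ge N4^{-d/q}$. Identify $[\lfloor\rho\rfloor]^d$ with a subset of $[N]$.

For $x\in[\alpha]^d$ and $y\in[\beta]^d$, both $\|y\|^2$ and $\langle x,y\rangle$ are integers in $[1,d\rho^2]$. By pigeonhole, some set $\Sigma\subseteq[\beta]^d$ of vectors of equal norm has size at least $\beta^d/(d\rho^2)$.

For each $x\in[\alpha]^d$ and $y\in\Sigma$, form the tuple
$$(x,\ x+y,\ \dots,\ x+(k-1)y)\in[N]^k.$$
For each $y$, group these tuples by the value of $\langle x,y\rangle$. Cut each group into rows of $4N'$ entries, and discard the remainder. The number of tuples discarded for a given $y$ is at most
$$4N'd\rho^2\le\frac{Nd\rho^2}{2\Lambda}\le\frac{N4^{-d/q}}2\le\frac{\alpha^d}2 .$$
Consequently
$$4tN'\ge\frac{|\Sigma|\,\alpha^d}2\ge\frac{N}{(2q^2)^d\,d\rho^2}\cdot\frac{N4^{-d/q}}2\ge\frac{N^2}{2\Lambda(2q^2)^d}.$$

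Any two coordinates of a tuple determine $x$ and $y$, which gives (T1). Entries of one row have the same $y$ and different $x$, which gives (T2).

For (T3), let $(x',y)$ and $(x'',y)$ describe entries of one row, and let $(\bar x,\bar y)$ describe any entry. Suppose that
$$\bar x+a\bar y=x'+ay,\qquad \bar x+b\bar y=x''+by,\qquad a\ne b.$$
Subtract the two equations and take the inner product with $y$. Since $\langle x',y\rangle=\langle x'',y\rangle$, we get $\langle\bar y,y\rangle=\|y\|^2$. The vectors $\bar y$ and $y$ have equal norm, so $\bar y=y$. Hence $\bar x=x'=x''$. ∎

### 3.3 Proof of Theorem 1

Put $R=\sqrt{q\log q\cdot\log n}$ and $\lambda=(\log n)/R$, so that $R=\lambda q\log q$. If $\lambda<20$, the claimed bound is less than one bit and holds trivially. Assume $\lambda\ge20$.

Take $d=\lceil\lambda q\rceil\le2\lambda q$, and let $\Lambda$ be as in Lemma 8. Then
$$q!\le2^R,\qquad q^{2d}\le(2q^2)^d\le2^{6R},$$
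and
$$q\log(16\Lambda)=4q+q\log d+\frac{2q\log n}{d}+2d\le4R+3R+2R+4R=13R.$$

Define $N_1=\lfloor n/q!\rfloor$ and $N_k=\lfloor N_{k-1}/(8\Lambda)\rfloor$ for $2\le k\le q-1$. Since $\lfloor z\rfloor\ge z/2$ for $z\ge1$, induction gives
$$N_k\ge\frac{n}{q!\,(16\Lambda)^k}\ge n2^{-14R}\ge2^{6R}\ge q^{2d}\qquad(1\le k\le q-1).$$

Build a scheme with the root at level $q$ and the leaves at level $1$. Each node at level $k\ge2$ has $k$ children at level $k-1$. A node at level $k<q$ has $N_\nu=N_k$. For $2\le k\le q-1$, it carries the table of Lemma 8 with $(N,N')=(N_{k-1},N_k)$.

This scheme has $q!$ leaves, at most $n$ vertices, and fewer than $q!\le 2^R$ hiding nodes. By Lemma 7 and induction, every node at level $k<q$ is $k$-good. Applying the lemma at the root shows that the whole graph is $q$-colorable.

Each hiding node $\nu$ at level $k$ satisfies
$$t_\nu N_\nu\ge\frac{N_{k-1}^2}{8\Lambda(2q^2)^d}\ge\frac{N_k^2}{(2q^2)^d}\ge n^22^{-34R}.$$
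Lemma 6 now gives a lower bound of $n^22^{-36R}/18\ge n^22^{-40R}$ bits. ∎

## 4. Coloring with $q!$ colors

We prove Theorem 2. The algorithm stores a subgraph $H$ of $G$, together with enough bookkeeping to turn any proper $q$-coloring of $H$ into a proper $q!$-coloring of $G$. Put
$$h=q-2,\qquad K=n^{\varepsilon_q},\qquad \Delta=\lceil n/K\rceil.$$

### 4.1 The pass

A *star* $S$ consists of a center $z(S)$ and a set $L(S)$ of $\Delta$ leaves. Each leaf is joined to the center by an edge that has already arrived. Every star has a *level* in $\{1,\dots,h\}$. Stars are never changed or deleted, and we store them in order of creation.

The following notions refer to the stars that currently exist.

* For $0\le j\le h$, a *$j$-chain* is a tuple $\sigma=(S_1,\dots,S_j)$ in which $S_i$ is a star of level $i$. Its *cell* is $A_\sigma=L(S_1)\cap\dots\cap L(S_j)$. The cell of the empty chain is the whole vertex set.
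* For $j<h$, a vertex $u$ *sees* a $j$-chain $\sigma$ if $u$ is a leaf of some star of level $j+1$ whose center lies in $A_\sigma$.
* For $j<h$, an ordered pair $(u,v)$ is *$j$-bad* if $v\in A_\sigma$ for some $j$-chain $\sigma$ that $u$ does not see.
* An edge $uv$ is *settled* if neither $(u,v)$ nor $(v,u)$ is $j$-bad for any $0\le j<h$.

The algorithm also keeps a buffer of edges. For every ordered pair of $h$-chains $\sigma,\tau$, it keeps a bipartite forest $F_{\sigma,\tau}$ with sides $A_\sigma\times\{0\}$ and $A_\tau\times\{1\}$. These forests are initially empty. A forest edge $(u,0)(v,1)$ represents the edge $uv$ of $G$.

When an edge arrives, add it to the buffer. Then apply the following rules, in any fixed order of priority, until neither applies.

> **Create.** Suppose that for some vertex $v$ and some $j<h$, there are $\Delta$ buffered edges $uv$ such that $(u,v)$ is $j$-bad. Create a star of level $j+1$ with center $v$ and these $\Delta$ vertices $u$ as leaves. The edges stay in the buffer.
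>
> **Retire.** Suppose a buffered edge $uv$ is settled. For all $h$-chains $\sigma,\tau$ with $u\in A_\sigma$ and $v\in A_\tau$, add $(u,0)(v,1)$ to $F_{\sigma,\tau}$ unless its endpoints are already connected there. Then remove $uv$ from the buffer.

At the end of the stream, let $H\subseteq G$ consist of the edges in the stars, the forests and the buffer.

### 4.2 Space

Put $T_j=K^{2^j-1}$.

**Lemma 9.** At all times there are at most $T_j$ $j$-chains, for each $0\le j\le h$. For $j<h$, each vertex is a leaf of at most $T_j$ stars of level $j+1$.

*Proof.* There is one $0$-chain. Suppose the bound on $j$-chains holds throughout the run.

Whenever $u$ becomes a leaf of a new star of level $j+1$, it starts to see a $j$-chain that it did not see before. It continues to see that chain from then on. So $u$ is a leaf of at most $T_j$ such stars.

Each star has $\Delta$ leaves, so there are at most $nT_j/\Delta\le KT_j$ stars of level $j+1$. Hence the number of $(j+1)$-chains is at most $KT_j^2=T_{j+1}$. ∎

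In particular, the rules terminate after each arrival. By Lemma 9, each vertex lies in the cells of at most
$$M=\prod_{j<h}T_j=K^{2^h-1-h}$$
$h$-chains. The choice of $\varepsilon_q$ gives
$$T_hM=K^{2^{q-1}-q}=n/K.$$

We can now count the stored edges.

* **Stars.** They contain at most $\sum_{j<h}nT_j\le hn^2/K$ edges.
* **Forests.** They contain at most $\sum_{\sigma,\tau}(|A_\sigma|+|A_\tau|)\le2T_h\cdot nM=2n^2/K$ edges.
* **Buffer.** When neither rule applies, every buffered edge is $j$-bad in some orientation for some $j$. For each $v$ and $j$, at most $\Delta-1<n/K$ buffered edges $uv$ have $(u,v)$ $j$-bad. So the buffer never holds more than $hn^2/K+1$ edges.

A forest edge is stored with the names of its two chains, using $O(q\log n)$ bits. Every other edge takes $O(\log n)$ bits. Cells need not be stored, since the rules can be tested and applied by enumeration and graph search with $O(qn\log n)$ working bits. The total is $O(q\,n^{2-\varepsilon_q}\log n)$ bits.

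### 4.3 Decoding

Search exhaustively for a proper coloring $c$ of $H$ with colors in $[q]$. If there is none, report $\chi(G)>q$, which is correct because $H\subseteq G$.

Otherwise, for each vertex $u$, define stars $S_1(u),S_2(u),\dots$ and distinct colors $a_1(u),a_2(u),\dots$ as follows. For $j=0,\dots,h-1$, let $S_{j+1}(u)$ be the **earliest created** star $S$ of level $j+1$ such that
$$u\in L(S)\qquad\text{and}\qquad c(z(S))\notin\{a_1(u),\dots,a_j(u)\}. \tag{2}$$
Let $a_{j+1}(u)$ be the color of its center. This color differs from $c(u)$, because star edges belong to $H$.

If no star satisfies (2), leave $S_{j+1}(u),\dots,S_h(u)$ undefined. In that case, choose $a_{j+1}(u),\dots,a_h(u)$ arbitrarily so that $a_1(u),\dots,a_h(u),c(u)$ are all distinct.

Output the coloring
$$\varphi(u)=\big(a_1(u),\dots,a_h(u),c(u)\big).$$
Each value is a sequence of $q-1$ distinct elements of $[q]$. So $\varphi$ uses at most $q!$ colors.

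**Lemma 10.** The coloring $\varphi$ is proper on $G$.

*Proof.* Suppose $uv$ is an edge with $\varphi(u)=\varphi(v)$, and write $a_i=a_i(u)=a_i(v)$. Since $c(u)=c(v)$, the edge is not in $H$, so it was retired. Call a star *old* if it existed when $uv$ was retired.

We claim that $S_i(u)$ and $S_i(v)$ are defined and old for all $i\le h$. Assume this holds for all $i\le j$, where $0\le j<h$.

The chain $\tau=(S_1(v),\dots,S_j(v))$ existed when $uv$ was retired, and $v\in A_\tau$. The edge was settled at that moment, so $u$ saw $\tau$. Thus there is an old star $S$ of level $j+1$ with $u\in L(S)$ and $z(S)\in A_\tau$.

The vertex $z(S)$ is adjacent in $H$ to the centers of $S_1(v),\dots,S_j(v)$, which have colors $a_1,\dots,a_j$. Its own color is therefore none of these, and $S$ satisfies (2) for $u$. So $S_{j+1}(u)$ is defined. It was created no later than $S$, so it is old. The same argument with $u$ and $v$ exchanged handles $S_{j+1}(v)$. This proves the claim.

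Now let $\sigma=(S_1(u),\dots,S_h(u))$ and $\tau=(S_1(v),\dots,S_h(v))$. Both chains existed when $uv$ was retired, with $u\in A_\sigma$ and $v\in A_\tau$. Name the endpoints as they were named in that application of Retire. Then $F_{\sigma,\tau}$ contains a path from $(u,0)$ to $(v,1)$.

This path has odd length. It gives an odd walk from $u$ to $v$ in $H$, all of whose vertices lie in $A_\sigma\cup A_\tau$. Every such vertex has neighbors in $H$ of each of the $q-2$ colors $a_1,\dots,a_h$. So $c$ alternates between the two remaining colors along the walk. Hence $c(u)\ne c(v)$, a contradiction. ∎

Decoding needs $O(qn\log n)$ additional bits. This completes the proof of Theorem 2.

For Corollary 3, answer "$\chi(G)\le q$" exactly when $H$ is $q$-colorable. This is correct whenever $\chi(G)\le q$ or $\chi(G)>q!$. The other direction of the corollary is Theorem 1.

## 5. Proof of Theorem 4

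### Part (a)

Put
$$P=\left\lfloor\frac{n}{3(k+1)}\right\rfloor\ge4^k,\qquad D=\left\lfloor \frac{P^{1/k}}4\right\rfloor\ge1,\qquad N_j=(4D)^{k-j}\quad(0\le j\le k).$$

**The scheme.** The root has three branches of the same shape. In each branch, $\nu_0$ is a leaf with $N_0\le P$ vertices. For $1\le j\le k$, the hiding node $\nu_j$ has $N_j$ bundles and two children. One child is $\nu_{j-1}$. The other is a new leaf with $2N_jf_j\le P$ vertices, where $f_j=\lfloor P/(2N_j)\rfloor\ge1$. The node $\nu_k$ is a child of the root.

Index the $N_{j-1}=4DN_j$ bundles of $\nu_{j-1}$ by $(g,x,b)\in[2N_j]\times[D]\times\{0,1\}$. Index the new vertices by $(g,y)\in[2N_j]\times[f_j]$. The table of $\nu_j$ has rows $(x,y)\in[D]\times[f_j]$ and entries
$$w\big((x,y),g,b\big)=\big((g,x,b),\,(g,y)\big).$$
The entries are distinct pairs, which gives (T1). Entries with different $g$ differ in both coordinates, which gives (T2). Also $t_{\nu_j}N_j=Df_jN_j\ge DP/4$.

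**Colorability.** We prove by induction on $j$ that the following hold for every outcome.

1. The set $V_{\nu_j}$ can be partitioned into *blocks* with no edges between different blocks. Each bundle of $\nu_j$ lies within a block, and different bundles lie in different blocks.
2. The graph $G[V_{\nu_j}]$ has a proper $3$-coloring in which each bundle of $\nu_j$ is monochromatic.

For $j=0$, take singleton blocks.

For $j\ge1$ and each $g\in[2N_j]$, merge the $2D$ old blocks containing the bundles $(g,\cdot,\cdot)$ with the new vertices $(g,\cdot)$. Keep the other old blocks and their colorings unchanged. Every new edge lies inside a merged block. The $\ell$-th new bundle lies in the merged block with $g=J_\ell$, and the indices $J_\ell$ are distinct. This proves (1).

To color a merged block, permute the colors in each of its old blocks so that the old bundle gets color $1$. Give the new vertices color $2$. If the merged block contains a new bundle $B\cup\{v\}$, where $B$ is an old bundle and $v$ is a new vertex, make two changes. Permute the colors in the old block of $B$ so that $B$ gets color $3$, and give $v$ color $3$.

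Every new edge joins a new vertex to an old bundle. The only possible conflict is therefore between $v$ and $B$, and their join is not streamed. This proves (2).

Each branch ends with $N_k=1$ bundle. Permute the colors in the three branches so that these bundles get colors $1$, $2$ and $3$. The root's join is then properly colored, so the graph is always $3$-colorable.

**The bound.** The scheme has $3(k+1)$ leaves, $3k$ hiding nodes and at most $n$ vertices. We have $P\ge n/(6(k+1))$ and $D\ge P^{1/k}/8\ge n^{1/k}/96$. Lemma 6 gives
$$S_n(3,3k+3)=\Omega(DP/k^2)=\Omega(n^{1+1/k}/k^3).\qquad ∎$$

### Part (b)

Let $n$ be large. By Bertrand's postulate, choose a prime $p$ with
$$\frac{n}{2q(q-1)}\le p\le\frac{n}{q(q-1)}.$$
The root has $q$ children, each a hiding node with $N_\nu=1$. Each hiding node has $q-1$ leaf children, and each leaf has $p$ vertices, indexed by $\mathbb Z_p$.

Use the tuples $(x,x+y,\dots,x+(q-2)y)$ for $x,y\in\mathbb Z_p$. For each $y$, form $\lfloor p/4\rfloor$ rows of four tuples. Since $p>q$, any two coordinates determine $x$ and $y$, which gives (T1). Entries of one row have the same $y$ and different $x$, which gives (T2).

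Leaves are $(q-2)$-good. By Lemma 7, each hiding node is $(q-1)$-good and the whole graph is $q$-colorable. There are $q(q-1)$ leaves, so Lemma 6 gives
$$S_n(q,q(q-1))\ge\frac{p\lfloor p/4\rfloor}{18q^2}=\Omega(n^2/q^6).\qquad ∎$$

## 6. What remains open

Corollary 3 concerns fixed $q$. For $q\ge4$ we do not know the optimal exponent of $S_n(q,q!+1)$. For $q=3$, the exponent $1+1/k$ in Theorem 4(a) is tight for $k=1,2$, and we do not know whether it is tight for larger $k$. With $\widetilde O(n)$ bits, the smallest chromatic number distinguishable from $3$ lies between $\Omega(\log n/\log\log n)$, proved here, and $O(n^{1/3})$ [9].
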